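\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Unstable vanishing lines for Morava E-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\begin{abstract}
Thompson proved a vanishing theorem for Ext of unstable comodules over $v_n^{-1}BP_*/I_n$. We extend it to the integral theories $E(n)$ and $E_n$ and to their quotients by the ideals $I_j$. For $p>n+1$ we show that the category of unstable $E(n)_*E(n)$-comodules has global dimension exactly $n^2+2n$. At every prime, the Bousfield-Kan spectral sequence of a space with exterior homology, such as an odd sphere, has a horizontal vanishing line at a finite page. The main tool is an algebraic form, at each height, of the Cohen-Moore-Neisendorfer theorem on the double suspension.
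\end{abstract}

\maketitle

\section{Introduction}

Bendersky, Curtis and Miller \cite{BCM} constructed an unstable Adams spectral sequence based on $BP$. It was extended to periodic theories in \cite{BT} and to all Landweber exact spectra $E$ in \cite{BH}. Say that a space $X$ has \emph{exterior homology} if $E_*X$ is an exterior coalgebra $\Lambda(M)$ on a free module $M$ of primitives in odd degrees. For such a space
\[E_2^{s,t}(X)\cong\ext^{s,t}_{\cU}(M)=\ext^s_{\cU}(E_*(S^t),M),\]
where $\cU$ is the category of unstable comodules. When $E$ is periodic, convergence to the homotopy of the $E$-completion is not automatic. In \cite{BT} it is deduced from a vanishing line, found by calculation, for $E(1)$ and the odd spheres at odd primes.

The closest result at higher heights is due to Thompson \cite{TH}, who builds on Mulcahey's thesis \cite{MUL}. For comodules in odd degrees over $v_n^{-1}BP_*/I_n$, he identifies unstable Ext with continuous Ext over the monoid of endomorphisms of the Honda formal group law. He deduces that it vanishes for $s>n^2+1$ when $p-1\nmid n$. Stably one would pass from such a statement to $E(n)$ by the chromatic resolution. That resolution is not available here, since $I_n$ is not invariant under unstable operations and inverting $v_h$ does not preserve unstable comodules.

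Let $n\ge1$ and $0\le j\le n$. An evenly graded commutative $BP_*/I_j$-algebra $B$ is \emph{Landweber exact of height $n$} if $v_j,\dots,v_n$ is a regular sequence on $B$, $B/I_n\ne0$, and $B/I_{n+1}=0$. Examples are $E(n)_*/I_j$, $E_{n*}/I_j$ and $v_n^{-1}BP_*/I_j$. Write $\cU_B$ for the category of unstable comodules over $B$, as defined in \cite[\S2]{TH}.

\begin{theorem}\label{main-global}
Let $B$ be Landweber exact of height $n$ over $BP_*$. The global dimension of $\cU_B$ is exactly $n^2+2n$ if $p>n+1$, and is infinite otherwise.
\end{theorem}

For the groups $\ext^{s,t}$ we can say more. A module is \emph{$I_k$-torsion} if each element is killed by a power of $I_k$. This is no condition when $k=j$.

\begin{theorem}\label{main-line}
Let $B$ be Landweber exact of height $n$ over $BP_*/I_j$, and let $j\le k\le n$. Put
\[N=n^2+n+1-\max(j,1)+\max(0,n-1-k)\]
if $n\ge2$, and $N=3-k$ if $n=1$.
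\begin{enumerate}
\item Suppose $p-1\nmid h$ whenever $\max(k,1)\le h\le n$. Then $\ext^{s,t}_{\cU_B}(M)=0$ for $s>N$, all $t\ge1$ and all $I_k$-torsion $M$.
\item Under the same hypothesis, if $k\ge\max(n-1,1)$, then this group is nonzero for $s=N$ and some such $t$ and $M$.
\item If $p-1$ divides an $h$ in this range, then there is no bound on $s$.
\end{enumerate}
\end{theorem}

The case $j=k=n$ is Thompson's bound, which is therefore sharp and needs no parity assumption. We do not determine the best $N$ when $k\le n-2$. In particular, for $E(n)$ with $n\ge2$ and $p>n+1$, we only place the top nonzero line of $\ext^{s,t}$ between $n^2+n$ and $n^2+2n-1$.

The restriction on the prime disappears at a later page.

\begin{theorem}\label{main-convergence}
Let $p$ be any prime, and let $E$ be an $A_\infty$ ring spectrum which is Landweber exact of height $n$ over $BP$. There are integers $r$ and $N$, depending only on $p$ and $n$, such that $E_r^{s,t}(X)=0$ for $t>s>N$ and every space $X$ with exterior homology. Hence the spectral sequence converges completely, with finite filtration, to $\pi_iX^\wedge_E$ for $i\ge2$. If $p>n+1$ one may take $r=2$ and $N=n^2+2n$.
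\end{theorem}

The proofs use descending induction on $j$. Between unstable comodules modulo $I_j$ and those modulo $I_{j+1}$ we insert a category $\cZ_j$ on which $v_j$ is a natural map. In Section \ref{double} we show that $v_j$ kills the kernel of the double suspension in this category.

For $j=0$ this is an algebraic counterpart of the theorem of Cohen, Moore and Neisendorfer \cite{CMN}, and the $BP$ double suspension sequence is that of \cite{BCM} and \cite{BCR}. The idea that there should be such a theory for each $v_j$ is Gray's \cite{GR}. The bound $n^2+n$ for $I_n$-torsion comodules is the one suggested by Rezk's Koszul resolution for power operations \cite{RE}. We believe that Senger has also used an induction over the ideals $I_j$ to study those operations. We do not use either result. Section \ref{convergence} adapts arguments of Hopkins and Ravenel \cite{RA2} and of Hopkins, Palmieri and Smith \cite{HPS}.

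\section{Unstable Comodules}

Let $(A,\Gamma)=(BP_*,BP_*BP)$, with Araki's generators $v_i$ and $v_0=p$. Put $I_j=(v_0,\dots,v_{j-1})$, $A_j=A/I_j$ and $q_j=p^j-1$. We grade modules by \emph{weight}, so that $v_i$ has weight $q_i$. We write $M[m]$ for $M$ with its weights raised by $m$.

Let $S=\mathbf Z_{(p)}[v_1,v_2,\dots,w_1,w_2,\dots,b_0,b_1,\dots]$, and set $w_0=p$ and $a=b_0$. Let $F$ and $G$ be the $p$-typical formal group laws with parameters $v_i$ and $w_i$. Put $f(x)=\sum^G b_ix^{p^i}$, and let $r_e$ be the coefficient of $x^{p^e}$ in
\[f([p]_F(x))-[p]_G(f(x)).\]
Give $v_i$, $w_i$ and $b_i$ the bidegrees $(q_i,0)$, $(0,-q_i)$ and $(p^i,1)$. Then $r_e$ has bidegree $(p^e,1)$ and involves only generators of index at most $e$. Twice the first degree minus the second is a positive grading. So a bihomogeneous regular sequence may be permuted, and a member may be replaced by a nonunit factor.

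\begin{lemma}\label{regular}
For $j\ge1$ and $k\ge0$ let $S_{j,k}$ be the quotient of $S$ by the $v_i$ and $w_i$ with $i<j$ and the $b_i$ with $i<k$. In this ring $r_e=0$ for $e<j+k$, and
\[r_{j+k}=b_k(v_j^{p^k}-w_jb_k^{q_j}).\]
The $r_e$ with $e\ge j+k$ form a regular sequence together with the $v_i$, $i\ge j$. The same is true with the $w_i$ in place of the $v_i$.
\end{lemma}

\begin{proof}
The formulas are read off from leading terms. Consider a point over a field at which all $w_i$ vanish, and let $v_h$ and $b_l$ be its first nonzero parameters. The series above then begins with $b_lv_h^{p^l}x^{p^{h+l}}$. So $r_{j+k},\dots,r_e$ all vanish exactly when $h+l>e$. This locus is a union of linear subspaces of codimension $e+1-j-k$, which is the number of equations. Polynomial rings are Cohen-Macaulay, so the sequence is regular. If instead all $v_i$ vanish, use the leading term $-w_hb_l^{p^h}x^{p^{h+l}}$.
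\end{proof}

Let $Q=S/(r_1,r_2,\dots)$. By the case $(j,k)=(1,0)$ it is free over $A$, both on the left (through the $v_i$) and on the right (through the $w_i$). The coefficient of $b_e$ in $r_e$ is $p^{p^e}-p$. Hence $\mathbf Q\otimes Q=\mathbf Q[v_i,w_i,a]$ and $f(x)=\exp_G(a\log_Fx)$, so $f$ is a homomorphism over $Q$. Conversely, a homomorphism of $p$-typical laws is a $p$-typical curve and so has the form of $f$. Thus $(A,Q)$ represents the category of $p$-typical formal group laws and all their homomorphisms, as in \cite{RW}. We have $Q\subset Q[a^{-1}]=\Gamma[a^{\pm1}]$, and setting $a=1$ takes $b_i$ to $h_i=c(t_i)$.

Define
\[C_j=Q/(v_i,w_i: i<j),\qquad \theta_j=v_j-w_ja^{q_j},\qquad Z_j=C_j/\theta_j.\]
Then $C_0=Z_0=Q$ and $Z_j/w_j=C_{j+1}$. Composition of homomorphisms satisfies $\Delta\theta_j=\theta_j\otimes1+a^{q_j}\otimes\theta_j$, so $(A_j,Z_j)$ also represents a category. Inverting $a$ in $C_j$ or $Z_j$ gives $(\Gamma/I_j)[a^{\pm1}]$.

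\begin{lemma}\label{flat}
The rings $C_j$ and $Z_j$ are free over $A_j$ on both sides, and $a$ is a nonzerodivisor on $Z_j$. For $j\ge1$ there is an exact sequence
\[0\to Z_j\xrightarrow{a}C_j\to C_j/a\to0,\]
and $C_j/a$ is also free on both sides.
\end{lemma}

\begin{proof}
We have dealt with $j=0$. For $j\ge1$ we have $r_j=a\theta_j$ in $S_{j,0}$. Replacing $r_j$ by either factor in Lemma \ref{regular} gives the freeness. It also shows that $a$ is a nonzerodivisor on $S_{j,0}/(r_{j+1},r_{j+2},\dots)$, which gives the exact sequence. Finally $\theta_j\equiv v_j$ modulo $a$, so $a,\theta_j,r_{j+1},\dots$ is regular by the case $k=1$.
\end{proof}

Let $T$ be $C_j$ or $Z_j$, or a quotient of one of them. For a graded $A_j$-module $N$, place $N_m$ in bidegree $(0,-m)$. Let $T\boxtimes N$ be the part of $T\otimes_{A_j}N$ in second degree zero, graded by the first degree. For $T=C_j$ or $Z_j$ the functor $T\boxtimes-$ is an exact comonad. Its coalgebras form Grothendieck categories $\cC_j$ and $\cZ_j$, in which
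\[\ext^s(P,T\boxtimes N)=\ext^s_{A_j}(P,N).\]
We call $T\boxtimes N$ \emph{cofree}. The category $\cC_{j+1}$ consists of the objects of $\cZ_j$ killed by $v_j$. Inverting $a$ gives each object the structure of a stable comodule.

For free $N$, setting $a=1$ identifies $Q\boxtimes N$ with the span in $\Gamma\otimes N$ of the $h^J\otimes x$ for which the length $l(J)$ is at most the weight of $x$. The functor $U$ of \cite[\S2]{TH} imposes the condition $2l(J)<|x|$. This is the same condition if degrees $2m+1$ and $2m+2$ are each given weight $m$. Both functors are right exact. Therefore $\cU_B$ is the product of two copies of the category of coalgebras over $B\otimes_{A_j}(C_j\boxtimes-)$, one for each parity. The spheres $S^t$, $t\ge1$, correspond to the objects $B[m]$, $m\ge0$.

Let $\Sigma M$ be $M[1]$ with the coaction $\psi$ replaced by $a\psi$. This is the double suspension. The same formula and Lemma \ref{flat} define an exact functor $\sigma\colon\cZ_j\to\cC_j$ for $j\ge1$. Since $\theta_j=0$ in $Z_j$, multiplication by $v_j$ is a natural transformation
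\[v\colon\Sigma^{q_j}M\to M\]
on $\cZ_j$, and it commutes with $\Sigma$.

Suppose $P\in\cZ_0$ is finitely generated and free over $A$. Write $P_i[t]$ for $(P/I_i)[t]$ with the coaction induced by $a^t\psi$. For $t\ge0$ there is an exact sequence in $\cZ_i$
\begin{equation}\label{koszul}
0\to P_i[t+q_i]\xrightarrow{v_i}P_i[t]\to P_{i+1}[t]\to0.
\end{equation}
Apply $\sigma$ and the inclusion $\cC_h\subset\cZ_{h-1}$ for $h=i,\dots,j+1$. This shows that \eqref{koszul} is an exact sequence in $\cZ_j$ whenever $t\ge i-j\ge0$.

\begin{lemma}\label{filtration}
Let $M\in\cZ_j$. Then $M$ lies in nonnegative weights, and $\ext^s_{\cZ_j}(A_j[t],M)=0$ for $s>t$. Moreover $M$ has a continuous well-ordered filtration in which each layer is some $A_j[m]$ or a quotient of some $A_{j+1}[m]$.
\end{lemma}

\begin{proof}
All weights in $Z_j\boxtimes M$ are nonnegative. If $M$ begins in weight $m$, then so does $Z_j\boxtimes M$, and $\psi$ is the bijection $x\mapsto a^m\otimes x$ in that weight. So the cokernel of $\psi$ begins in a higher weight. Iterating gives a cofree resolution whose $s$th term begins in weight at least $s$, and this proves the vanishing.

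A nonzero element of lowest weight generates a subcomodule $A_j[m]/J$. If $J\ne0$, it contains a power of $v_j$, because the stable primitives of $A_j$ are the multiples of powers of $v_j$ by scalars. In that case the images of the powers of $v$ filter $A_j[m]/J$ by quotients of objects $A_{j+1}[m']$. Now use transfinite induction.
\end{proof}

\section{Change of Rings}

The next result combines the argument of \cite[Theorem 3.1]{TH} with the description of stable comodules in \cite{HS}.

\begin{proposition}\label{localization}
Let $B$ be Landweber exact of height $n$ over $A_j$, and let $T$ be $C_j$ or $Z_j$. The functor $\alpha_*=B\otimes_{A_j}-$ identifies the coalgebras over $T_B=B\otimes_{A_j}(T\boxtimes-)$ with the quotient of $\cC_j$ or $\cZ_j$ by the $I_{n+1}$-torsion objects. For $j\le k\le n$, the object $\alpha_*M$ is $I_k$-torsion if and only if $M$ is.
\end{proposition}

\begin{proof}
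The functor $B\otimes-$ is exact on stable comodules \cite{LA,YA}. Hence $\alpha_*$ and $T_B$ are exact. The right adjoint of $\alpha_*$ takes $N$ to the equalizer of $T\boxtimes N\rightrightarrows T\boxtimes T_BN$. Applying $\alpha_*$ to this gives the equalizer of $T_BN\rightrightarrows T_BT_BN$, which is $N$. So $\alpha_*$ is a quotient functor.

It kills $I_{n+1}$-torsion objects, since $I_{n+1}B=B$. If $M$ is not $I_k$-torsion, with $k\le n+1$, then as a stable comodule it has a shift of some $A_i$, $j\le i<k$, as a subquotient \cite{LA,HS}. Since $v_i$ acts injectively on $B/I_i\ne0$, the module $\alpha_*M$ is not $I_k$-torsion.
\end{proof}

Fix $n$, and denote the quotient categories by $\cC_j(n)$ and $\cZ_j(n)$. We compute in them with $B=v_n^{-1}A_j$ and omit $\alpha_*$ from the notation. Write
\[K_j^s=\ext^s_{\cC_j(n)},\qquad H_j^s=\ext^s_{\cZ_j(n)},\]
and write $\St_j^s$ for Ext of stable comodules over $B$. Theorems \ref{main-global} and \ref{main-line} are statements about $K_j$. We have $K_0=H_0$, and we set $K_{n+1}=0$. Also $H_n=\St_n$, because $a$ is a unit in $v_n^{-1}Z_n$.

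Call $P\in\cZ_j$ a \emph{source} if it lies in the thick subcategory of the derived category generated by the $A_j[t]$ with $t\ge n-j$. By \eqref{koszul}, the objects $P_i[t]$ with $j\le i\le n$ and $t\ge n-j$ are sources.

For $P=A_j[t]$ the cobar complex computes $H_j^*(P,M)$, and $\Sigma$ acts on that complex as multiplication by $a\otimes\dots\otimes a$. Therefore $H_j^*(P,-)$ commutes with filtered colimits, and
\begin{equation}\label{stabilize}
\colim_l H_j^s(\Sigma^lP,\Sigma^lM)=\St_j^s(P,M).
\end{equation}
The same is true for $K_j$. By the five lemma, both statements about $H_j$ hold for all sources.

\begin{proposition}\label{reduction}
Let $X\in\cC_{j+1}$. If $v_j$ acts injectively on $P\in\cZ_j$, then $H_j^*(P,X)=K_{j+1}^*(P/v_j,X)$. For $j<i\le n$ and $t\ge n-j$ there is a long exact sequence
\[\cdots\to K^s_{j+1}(P_i[t],X)\to H_j^s(P_i[t],X)\to K_{j+1}^{s-1}(P_i[t+q_j],X)\to\cdots.\]
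\end{proposition}

\begin{proof}
The exact inclusion $\cC_{j+1}(n)\subset\cZ_j(n)$ has left adjoint $P\mapsto P/v_j$. An injective of $\cC_{j+1}(n)$ is a summand of the cofree comodule on an injective $B/v_j$-module $N$. That comodule is also cofree in $\cZ_j(n)$, and $\ext_B^s(P,N)=0$ for $s>0$. This proves the first statement. For the second, apply the first to the resolution $I_iP_j[t]\to P_j[t]$ of $P_i[t]$. Modulo $v_j$ this map has cokernel $P_i[t]$ and kernel $P_i[t+q_j]$.
\end{proof}

For $j\ge1$ let $\Phi X=A_j\otimes_{\phi}X$, where $\phi$ is the Frobenius of $A_j$. This functor is exact. Evaluating the coaction of $X\in\cC_j$ at the Frobenius homomorphism $F\to F^{(p)}$ gives a natural map $\lambda\colon X\to\Phi X$. The following is modeled on the loop functor for unstable modules over the Steenrod algebra.

\begin{proposition}\label{frobenius}
For $j\ge1$ the functor $\sigma$ has a right adjoint $\rho$, with $\rho(C_j\boxtimes N)=Z_j\boxtimes N[-1]$ and $R^s\rho=0$ for $s\ge2$. There is an exact sequence
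\[0\to\sigma\rho X\to X\xrightarrow{\lambda}\Phi X\to\sigma R^1\rho X\to0,\]
and $\lambda$ is onto if $X$ is cofree. The same holds after inverting $v_n$, and there is a long exact sequence
\[\cdots\to H_j^s(P,\rho X)\to K_j^s(\sigma P,X)\to H_j^{s-1}(P,R^1\rho X)\to\cdots.\]
\end{proposition}

\begin{proof}
The adjoint exists because $\sigma$ preserves colimits. Its value on a cofree object follows from adjunction, and there the counit is multiplication by $a$. In characteristic $p$, a homomorphism with $a=0$ factors uniquely through Frobenius. Thus $C_j/a=\Phi C_j$, and Lemma \ref{flat} shows that $0\to\sigma\rho I\to I\to\Phi I\to0$ is exact for cofree $I$. Apply this to an injective resolution of $X$ and take cohomology. The argument is unchanged over $B$, whose Frobenius is also flat. The last sequence is the composite functor spectral sequence.
\end{proof}

In particular, $\rho$ and $R^1\rho$ preserve $I_k$-torsion objects. We also note that
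\begin{equation}\label{weight-zero}
K_j^*(A_j,X)=X_0\quad\text{in degree }0,\qquad\text{for }1\le j\le n\text{ and }X\in\cC_j.
\end{equation}
Indeed, evaluating the coaction at the zero homomorphism gives a natural retraction of $A_j\otimes_{\mathbf F_p}X_0\to X$. So $\cC_j$ is the product of the category of vector spaces and the category of those $X$ with $X_0=0$. The $I_{n+1}$-torsion objects all lie in the second factor.

On $\cZ_j$ the functor $\Sigma$ has a right adjoint $\Omega$. As above, $\Omega(Z_j\boxtimes N)=Z_j\boxtimes N[-1]$, with counit given by multiplication by $a$. Cofree objects are $\Omega$-acyclic, as one sees by resolving $N$. We always form $R\Omega$ in $\cZ_j$, before inverting $v_n$.

\begin{proposition}\label{base-change}
Let $M\in\cZ_j$.
\begin{enumerate}
\item If $t<n-j$, then $\ext^s_{\cZ_j}(A_j[t],M)\cong H_j^s(A_j[t],M)$. In particular this group vanishes for $s>t$.
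\item If $P$ is a source, then the counit gives an isomorphism $H_j^*(P,R\Omega M)\cong H_j^*(\Sigma P,M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $M=Z_j\boxtimes N$, and in (2) that $P=A_j[t]$ with $t\ge n-j$. The class of modules $N$ for which either statement holds has the two-out-of-three property for short exact sequences, and is closed under filtered colimits. The kernel and cokernel of $N\to v_h^{-1}N$ are $v_h$-torsion. Taking $h=j,\dots,n$ in turn reduces us to two cases.

First let $v_h$ act invertibly on $N$, with $j\le h\le n$. If $I$ is an injective $v_h^{-1}A_j$-module, then $Z_j\boxtimes I$ is injective and receives no nonzero map from an $I_{n+1}$-torsion object. So it remains injective in the quotient, and maps into it are unchanged. Resolving $N$ shows that $H_j^*(A_j[t],Z_j\boxtimes N)=N_t$, in degree zero, for all $t\ge0$. Both statements follow.

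Now let $I_{n+1}N=0$. For $j<n$ and $t\ge1$, Propositions \ref{reduction} and \ref{frobenius} give
\begin{align*}
H_j^*(A_j[t],Z_j\boxtimes N)&=K^*_{j+1}(A_{j+1}[t],C_{j+1}\boxtimes N)\\
&=H_{j+1}^*(A_{j+1}[t-1],Z_{j+1}\boxtimes N[-1]).
\end{align*}
If $t\ge n-j$, iteration brings us to $j=n$, where the group is zero. So both sides of (2) vanish. If $t<n-j$, it brings us to \eqref{weight-zero}, and the group is $N_t$. These identifications are compatible with inverting $v_n$, so (1) follows.
\end{proof}

\section{The Double Suspension}\label{double}

In this section $j$ is fixed, $Z=Z_j$ and $q=q_j$.

\begin{theorem}\label{loops}
For $m\ge1$ we have $\Omega A_j[m]=A_j[m-1]$ and $R^s\Omega A_j[m]=0$ for $s\ge2$. The map
\[R^1\Omega(v)\colon R^1\Omega A_j[m+q]\to R^1\Omega A_j[m]\]
is zero.
\end{theorem}

\begin{proof}
For $k\ge1$ let $D_k=Z/(b_0,\dots,b_{k-1})$. It represents the homomorphisms in $Z$ that vanish modulo $x^{p^k}$, so it is a right $Z$-comodule under postcomposition. Put $\vartheta=w_jb_k^q$, which is $p$ when $j=0$. We claim that there is an exact sequence of right comodules
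\begin{equation}\label{D-sequence}
0\to D_{k+1}[qp^k]\xrightarrow{\vartheta}D_k\to A_{j+1}\otimes_{\phi^k}Z\to0,
\end{equation}
where $\phi^k\colon A_j\to A_{j+1}$ is reduction followed by the $p^k$th power.

For $j\ge1$ let $S'=S_{j,k}/(v_j,r_{j+k+1},r_{j+k+2},\dots)$. For $j=0$ let $S'=S/(b_0,\dots,b_{k-1},r_{k+1},r_{k+2},\dots)$. In both cases $r_{j+k}$ is a unit multiple of $b_k\vartheta$ in $S'$, so $D_k=S'/b_k\vartheta$ and $D_{k+1}=S'/b_k$. By Lemma \ref{regular}, $\vartheta$ is a nonzerodivisor on $S'$. Hence multiplication by $\vartheta$ embeds $D_{k+1}$ in $D_k$. It is a comodule map because
\[\Delta\vartheta=b_k^q\otimes a^qw_j=b_k^q\otimes v_j=\vartheta\otimes1.\]
The cokernel represents the laws $F$ on which $I_{j+1}$ vanishes, together with a homomorphism $F^{(p^k)}\to G$ satisfying $\theta_j=0$. This proves \eqref{D-sequence}.

Let $I^\bullet$ be the cobar resolution of $A_j[m]$. Thus $I^s=Z\boxtimes N^s$, where $N^s$ is flat over $A_j$ and lies in weights at least $m$. Cotensoring with $D_k$ gives a complex $D_k\boxtimes N^\bullet$. Call its cohomology $L_k^*(m)$. An element $v^Ib^J\otimes x$ of this complex has at least $m$ factors $b_i$, all with $i\ge k$. So $L_k^*(m)$ lies in weights at least $p^km$.

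By flatness, \eqref{D-sequence} gives a short exact sequence of complexes. Its third term is $A_{j+1}\otimes_{\phi^k}I^\bullet$. Since $A_j[m]\to I^\bullet$ is an $A_j$-linear homotopy equivalence, this term has cohomology $A_{j+1}[p^km]$ in degree zero. So for $s\ge1$ the map $L^s_{k+1}(m)[qp^k]\to L_k^s(m)$ is onto. Iterating and using the bound on weights gives $L_k^s(m)=0$ for all $s,k\ge1$.

It follows that $L=L_1^0(m)$ has a filtration $L=F^1\supset F^2\supset\cdots$ by submodules, with
\[F^k/F^{k+1}=A_{j+1}[\mu_k(m)],\qquad \mu_k(m)=p^km+q(p+\dots+p^{k-1}).\]
Moreover $F^k$ lies in weights at least $\mu_k(m)$.

By Lemma \ref{flat} the sequence
\[0\to\Sigma\Omega I^\bullet\to I^\bullet\to D_1\boxtimes N^\bullet\to0\]
is exact. The induced map $A_j[m]\to L$ takes the generator to a multiple of $a^m$, so it is zero. This proves the first two statements and identifies $\Sigma R^1\Omega A_j[m]$ with $L$.

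The filtration is natural for $v$, and $v$ acts on its layers by $\phi^k(v_j)=0$. The module $L_1^0(m+q)$ is generated by elements $x_k\in F^k$ of weight $\mu_k(m+q)$, and $v$ takes $x_k$ into $F^{k+1}$. But
\[\mu_{k+1}(m)-\mu_k(m+q)=p^k(p-1)m>0,\]
so the image of $x_k$ is zero.
\end{proof}

Write $e\colon H_j^s(P,M)\to H_j^s(\Sigma P,\Sigma M)$ for the map induced by $\Sigma$.

\begin{corollary}\label{cmn}
Let $P$ be a source and $m\ge0$.
\begin{enumerate}
\item The map $v\colon H_j^s(P,A_j[m+q])\to H_j^s(P,A_j[m])$ kills $\ker e$.
\item If $v_jP=0$, then $v^{q+1}\colon H_j^s(P,A_j[m+q^2+q])\to H_j^s(P,A_j[m])$ is zero.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{loops} and Proposition \ref{base-change} give an exact sequence
\[H_j^{s-2}(P,R^1\Omega A_j[m+1])\to H_j^s(P,A_j[m])\xrightarrow{e}H_j^s(\Sigma P,A_j[m+1]).\]
It is natural for $v$, which is zero on the first term. This proves (1). Since $v$ commutes with $e$, it follows that $v^q$ kills $\ker e^q$. By naturality of $v$, the class $e^q(vy)$ is the pullback of $y$ along $v\colon\Sigma^qP\to P$. That map is zero in (2), so $v^{q+1}y=0$.
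\end{proof}

\section{Cohomological Dimension}

We use two stable facts. The first is Morava's theorem \cite[6.2.10]{RA1}. If $h\ge1$ and $p-1\nmid h$, then $\ext_\Gamma^{s,*}(A,v_h^{-1}A_h)$ vanishes for $s>h^2$ and is nonzero for $s=h^2$. If $p-1\mid h$, it is nonzero for infinitely many $s$. For $h=0$ it vanishes for $s>0$.

The second follows from the chromatic resolution and the change of rings theorem of \cite{HSA}. Let $P$ be finitely generated and free, and suppose $\ext_\Gamma^{s,*}(P,v_h^{-1}A_h)=0$ for $s>d$ and $j\le h\le n$. Then
\begin{equation}\label{stable-line}
\St_j^s(P_j[t],A_j[m])=0\quad\text{for }s>d+n-j.
\end{equation}

The next two results improve the basic induction by one degree. The proof of the lemma follows the method of Culver and Zhang \cite{CZ}.

\begin{lemma}\label{stable-top}
If $n\ge2$ and $p-1\nmid n$, then
\[\ext_\Gamma^{n^2,*}(A,v_n^{-1}A_{n-1}/v_{n-1}^\infty)=0.\]
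\end{lemma}

\begin{proof}
Let $S_n$ be the Morava stabilizer group. By Morava's change of rings it suffices to show that $H^{n^2}(S_n;E_{n*}/(I_{n-1},v_{n-1}^\infty))=0$. The group $S_n$ is an orientable Poincar\'e duality group of dimension $n^2$. By Gross-Hopkins duality, the Pontryagin dual of $E_{n*}/I_n^\infty$ is a shift of $E_{n*}$ twisted by the determinant. See \cite{ST} for both facts. So we must show that no nonzero homogeneous $y\in E_{n*}/I_{n-1}$ transforms by the character $\det^{\pm1}\colon S_n\to\mathbf F_p^\times$. This character is nontrivial, as $p$ is odd.

Dividing by a power of the invariant element $v_{n-1}$, we may assume that $y$ is a unit. If $y$ has degree zero, reduction to the residue field shows that the character is trivial, a contradiction. Otherwise $y^{p-1}$ is an invariant unit of nonzero degree. Then $y^{p-1}/v_{n-1}$ is infinitely divisible by $v_{n-1}$ in $H^0(S_n;E_{n*}/(I_{n-1},v_{n-1}^\infty))$. But by \cite[\S5]{MRW} this group is the direct sum of finite cyclic modules and one divisible module, spanned by the $1/v_{n-1}^l$. This is again a contradiction.
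\end{proof}

\begin{proposition}\label{coheight-one}
Let $j=n-1\ge1$, and suppose $p-1$ divides neither $n$ nor $n-1$. Then $H_j^{n^2+2}(A_j[t],A_j[m])=0$ for $t\ge1$ and $m\ge0$.
\end{proposition}

\begin{proof}
Write $R=A_j$, $q=q_j$ and $\Psi=\Phi^j$. The equation $[p]_F(x)=\nu(x^{p^j})$ defines a natural homomorphism $\nu\colon F^{(p^j)}\to F$. It has $a=v_j$ and so satisfies $\theta_j=0$. Evaluating coactions at it gives natural maps $\nu_M\colon\Psi M\to M$, and on $R[t]$ this map is $v_j^t$.

We obtain an exact functor from $\cZ_j(n)$ to the category of stable comodules $M$ equipped with a map $\Psi M\to M$. Let $\tilde H$ denote Ext in the latter category, and let $\kappa\colon H_j\to\tilde H$ be the induced map. Resolving $P$ by the free objects $\bigoplus_i\Psi^iP$ and $\bigoplus_i\Psi^{i+1}P$ gives a long exact sequence
\begin{equation}\label{tilde}
\cdots\to\tilde H^s(P,M)\to\St_j^s(P,M)\xrightarrow{\delta}\St_j^s(\Psi P,M)\to\cdots,
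\end{equation}
where $\delta(x)=x\circ\nu_P-\nu_M\circ\Psi x$.

\emph{Step 1: $\kappa$ is an isomorphism for $P=R[t]$ and $M=X\in\cC_n(n)$.} We may assume $X$ is cofree. The first term of $\delta$ vanishes, since $v_jX=0$. To study the second we may work over $v_n^{-1}A_n$. There $\nu$ is Frobenius followed by a natural isomorphism $F^{(p^n)}\to F$. Hence $\Phi$ is an autoequivalence of the stable category over this ring, and up to isomorphism $\delta$ is
\[\lambda_*\colon\St_n^*(A_n[t],X)\to\St_n^*(A_n[t],\Phi X).\]
The map $\lambda$ is onto, and its kernel $\sigma\rho X$ is a cofree stable comodule. So $\tilde H^*(R[t],X)$ is concentrated in degree zero, where it is the group of stable primitives of weight $t$ in $\ker\lambda$. By Propositions \ref{reduction} and \ref{frobenius}, $H_j^*(R[t],X)=H_n^*(A_n[t-1],\rho X)$ is the same group.

\emph{Step 2: $\kappa$ is an isomorphism for $P=R[t]/v_j^k$ and $M=R[m]$.} It is enough to treat $k=1$. Let $\Delta^*(m)$ be the relative groups of $\kappa$. Step 1 extends to $P$ by the five lemma, so $v\colon\Delta^*(m+q)\to\Delta^*(m)$ is an isomorphism. On the other hand, a fixed power of $v$ is zero on $H_j^*(P,R[*])$ by Corollary \ref{cmn}. The same is true on $\tilde H^*(P,R[*])$ by \eqref{tilde}, because $v_j^{p^j}$ kills $P$ and $\Psi P$. Hence $\Delta^*(m)=0$.

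\emph{Step 3.} Let $x\in H_j^{n^2+2}(R[t],R[m])$. By \eqref{stabilize} and \eqref{stable-line}, a power of $e$ kills $x$. So for large $k$ the pullback $v^ke^{kq}x$ of $x$ along $v^k\colon R[t+kq]\to R[t]$ is zero. Thus $x$ comes from a class
\[y\in H_j^{n^2+2}(R[t]/v_j^k,R[m])=\tilde H^{n^2+2}(R[t]/v_j^k,R[m]).\]
We have $\St_j^{s}(R[t]/v_j^k,R[m])=\St_j^{s-1}(R[t+kq],R[m]/v_j^k)$, which is zero for $s>n^2+1$. By \eqref{tilde}, $y$ therefore comes from
\[\St_j^{n^2+1}(R[p^jt]/v_j^{kp^j},R[m]).\]
The colimit of these groups over $k$ is $\St_j^{n^2}(R[p^jt],R[m]/v_j^\infty)$, which vanishes by Lemma \ref{stable-top}. So $y$ becomes zero when $k$ is increased, and $x=0$.
\end{proof}

We can now carry out the induction.

\begin{theorem}\label{induction}
Let $P\in\cZ_0$ be finitely generated and free over $A$, and let $j\le i\le n$ and $j\le k\le n$. Suppose $\ext_\Gamma^{s,*}(P,v_h^{-1}A_h)=0$ for $s>d$ and $\max(i,k)\le h\le n$. Put
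\[D=d+2(n-j)-\max(0,k-i).\]
\begin{enumerate}
\item If $M\in\cZ_j$ is $I_k$-torsion and $t\ge n-j$, then $H_j^s(P_i[t],M)=0$ for $s>D$.
\item If $j\ge1$, $X\in\cC_j$ is $I_k$-torsion and $t>n-j$, then $K_j^s(P_i[t],X)=0$ for $s>D+1$.
\item Suppose also that $P=A$, $d=n^2$, $n\ge2$, $i<n$ and $k<n$, and that $p-1$ divides neither $n$ nor $n-1$. Then both bounds may be lowered by one.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $P_i[t]=\sigma P_i[t-1]$, part (2) follows from part (1) for the same $j$ by Proposition \ref{frobenius}. We prove (1) by descending induction on $j$. For $j=n$ it is the stable statement, which follows from \eqref{stable-line} and Lemma \ref{filtration}. Let $j<n$.

Suppose first that $k>j$. By Lemma \ref{filtration} we may assume that $M\in\cC_{j+1}$. If $i=j$, then $H_j^s(P_j[t],M)=K_{j+1}^s(P_{j+1}[t],M)$. By induction this vanishes for
\[s>d+2(n-j-1)-(k-j-1)+1=D.\]
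If $i>j$, then both $K$-groups in Proposition \ref{reduction} vanish in degrees above $D-1$, and again (1) follows.

Now suppose $k=j$. By the case $k=j+1$, the groups $H_j^s(P_i[t],X)$ vanish for $v_j$-torsion $X$, all $t\ge n-j$ and $s>c$. Here $c=D-1$ if $i=j$, and $c=D$ if $i>j$. By Lemma \ref{filtration} it remains to treat $M=A_j[m]$. By \eqref{koszul}, the map
\[v\colon H_j^s(P_i[t],A_j[m+q_j])\to H_j^s(P_i[t],A_j[m])\]
is onto for $s>c$ and bijective for $s>c+1$.

If $i>j$, a power of $v$ is zero by Corollary \ref{cmn}(2). So the target vanishes for $s>c=D$.

If $i=j$, let $s>c+1=D$. By Corollary \ref{cmn}(1), $e$ is injective on the domain of $v$, for all $t\ge n-j$ and $m\ge0$. By \eqref{stabilize} the domain then embeds in a stable group, which is zero by \eqref{stable-line}. This proves (1).

For (3), begin the induction at $j=i=k=n-1$. There the torsion objects already satisfy the bound $n^2+1$, and Proposition \ref{coheight-one} gives it for the $A_j[m]$. For $j<n-1$, the argument above only refers to cases with $i,k<n$. It goes through with $D-1$ in place of $D$, since $D-1\ge d+n-j$ when $i=k=j$.
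\end{proof}

\begin{proposition}\label{sharp}
Suppose $p-1\nmid n$. Let $i$ be $j$ or $n$, and put $D=n^2+2(n-j)-(n-i)$. For each $m\ge n-j$ there are arbitrarily large $t$ with $H_j^D(A_i[t],A_n[m])\ne0$. If $j\ge1$ and $m>n-j$, the same holds for $K_j^{D+1}(A_i[t],A_n[m])$.
\end{proposition}

\begin{proof}
For $H_n$ this is Morava's theorem. Assume the statement for $H_j$, with $j\ge1$, and let $X=A_n[m]$ with $m>n-j$. The coaction of $X$ is divisible by $a$, so $\lambda=0$. Thus $R^1\rho X$ has underlying module $(\Phi X)[-1]$, which is cyclic and $I_n$-torsion. Being a quotient of $A_j[pm-1]$, it maps onto $A_n[pm-1]$. By Theorem \ref{induction}, $H_j^s(A_i[t],-)$ vanishes on $I_n$-torsion objects for $s>D$. Therefore
\[K_j^{D+1}(A_i[t+1],X)\cong H_j^D(A_i[t],R^1\rho X)\twoheadrightarrow H_j^D(A_i[t],A_n[pm-1]),\]
which proves the statement for $K_j$. It passes to $H_{j-1}$ by Proposition \ref{reduction}. For $i=j$ that proposition gives $H_{j-1}^{D+1}(A_{j-1}[t],X)=K_j^{D+1}(A_j[t],X)$. For $i=n$ it gives $H_{j-1}^{D+2}(A_n[t],X)\cong K_j^{D+1}(A_n[t+q_{j-1}],X)$.
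\end{proof}

\begin{proof}[Proof of Theorem \ref{main-line}]
For (1), apply Theorem \ref{induction} with $P=A$, $i=j$ and $d=n^2$. The sources $A_j[t]$ not covered there have $t\le n-j$. For these, Proposition \ref{base-change}(1), Proposition \ref{frobenius} and \eqref{weight-zero} give vanishing for $s>t$. Part (2) is Proposition \ref{sharp} with $i=j$.

For (3), suppose $p-1\mid h$. The objects $A_h[m]$, for large $m$, are $I_k$-torsion. A uniform bound for the groups $K_j^s(A_j[t],A_h[m])$ would pass to the stable groups by \eqref{stabilize}. It would then pass to their localization $\ext_\Gamma^{s,*}(A,v_h^{-1}A_h)$, contradicting Morava's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-global}]
If $p\le n+1$, take $h=p-1$ in Theorem \ref{main-line}(3). Assume $p>n+1$ and put $g=n^2+2n$. The global dimension is at least $g$ by Proposition \ref{sharp} with $j=0$ and $i=n$.

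Write $\pd P$ for the supremum of the $s$ with $H_0^s(P,-)\ne0$. By Auslander's lemma, a bound on $\pd$ passes from the layers of a continuous well-ordered filtration to the whole object. By Theorem \ref{induction}, $\pd A_i[t]\le g$ for $t\ge n$ and $i\le n$, and $\pd A_i[t]\le g-1$ if also $n\ge2$ and $i<n$.

Suppose first that $P$ lies in weights at least $n$. For $t\ge n\ge i$, a proper quotient of $A_i[t]$ is killed by a power of $v_i$. By \eqref{koszul} it is filtered by quotients of objects $A_{i+1}[t']$ with $t'\ge t$. Together with Lemma \ref{filtration}, this filters $P$ by objects $A_i[t]$ with $t\ge n\ge i$ and by $I_{n+1}$-torsion objects. So $\pd P\le g$.

By Lemma \ref{filtration}, it remains to treat $A[t]$ and the nonzero quotients $P=A_1[t]/J$, for $t<n$. Proposition \ref{base-change} gives $\pd A[t]\le t$, and hence $\pd A_1[t]\le n$. For $1\le i\le t$ we have $t+q_i\ge n$, so $\pd A_i[t+q_i]\le g-1$. Induction on $i$ using \eqref{koszul} gives $\pd A_{t+1}[t]\le g$.

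We claim that $J\subset I_{t+1}$. The module map $P\to\mathbf F_p[t]$ is adjoint to a map $P\to C_1/(w)$ which takes the generator to $a^t$. Here $(w)$ is the ideal generated by all the $w_i$. The sequences of Lemma \ref{flat} remain exact modulo $(w)$, and $Z_i/(w)=C_{i+1}/(w)$. So multiplication by $a^t$ embeds $C_{t+1}/(w)$ in $C_1/(w)$. The former ring contains $A_{t+1}$, as one sees by setting all $b_i=0$. Hence the annihilator of $a^t$ in $A$ is $I_{t+1}$, which proves the claim.

Thus $P$ maps onto $A_{t+1}[t]$. The kernel lies in weights at least $t+p-1\ge n$, so $\pd P\le g$.
\end{proof}

\section{Convergence}\label{convergence}

For a pointed cosimplicial space or spectrum $Y^\bullet$ and $k\le l$, let $Y_{k,l}$ be the fiber of $\Tot_lY^\bullet\to\Tot_{k-1}Y^\bullet$. Then
\begin{equation}\label{page}
E_{r+1}^{s,t}(Y^\bullet)=\operatorname{im}\bigl(\pi_{t-s}Y_{s,s+r}\to\pi_{t-s}Y_{s-r,s}\bigr),
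\end{equation}
where for spaces we assume $t>s$. We need a version of the theorem of \cite{HPS} that uses only a bounded region of the $E_2$-term.

\begin{lemma}\label{generic}
Let $W$ be a finite $p$-local spectrum with nonzero rational homology. There are integers $r$ and $L$ with the following property. If $Y^\bullet$ is a cosimplicial $p$-local spectrum and
\[\pi^{s'}[S^{t'}\wedge W,Y^\bullet]=0\quad\text{for }|s'-s|\le L\text{ and }|t'-t|\le L,\]
then $E_{r+1}^{s,t}(Y^\bullet)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the class of finite $p$-local spectra $K$ for which there is an $r$ with this property: for every $\ell$ there is an $L$ such that the displayed hypothesis forces
\[[S^i\wedge K,Y_{k,l+r}]\to[S^i\wedge K,Y_{k-r,l}]\]
to vanish whenever $s-\ell\le k\le l\le s+\ell$ and $|i-(t-s)|\le\ell$.

We have $W\in\mathcal T$, with $r=1$. Indeed, suppose a class comes from $Y_{c,l+1}$ with $k\le c\le l$. Its image in $Y_{c,c}$ is a $d_1$-cycle and hence a boundary. After subtracting a class that dies in $Y_{c-1,l+1}$, it comes from $Y_{c+1,l+1}$. In the end it comes from $Y_{l+1,l+1}$, and so is zero in $Y_{k-1,l}$.

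The class $\mathcal T$ is closed under retracts and shifts. Let $K'\to K\to K''$ be a cofiber sequence in which $K'$ and $K''$ have constants $r'$ and $r''$. Factor the map for $r'+r''$ as
\[Y_{k,l+r'+r''}\to Y_{k-r',l+r''}\to Y_{k-r'-r'',l}.\]
After the first map, a class on $K$ restricts to zero on $K'$ and so comes from $K''$. The second map then kills it. Thus $\mathcal T$ is thick, and it contains the sphere by the thick subcategory theorem \cite{HOS}. Now take $\ell=0$ and use \eqref{page}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-convergence}]
The spectral sequence is that of the cosimplicial space $X^\bullet$ obtained by iterating $\Omega^\infty(E\wedge\Sigma^\infty-)$ on $X$. We use the following from \cite{BCM} and the proof of \cite[Theorem 4.1]{BH}. If $E_*X=\Lambda(M)$, then the primitives of $E_*X^s$ are $U(\tilde E_*X^{s-1})$, with $X^{-1}=X$, and these form a resolution of $M$ in $\cU$. Let $K$ be a finite double suspension with free homology. Then
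\[[K,X^s]=\Hom_{E_*}(\tilde E_*K,\tilde E_*X^{s-1})=\Hom_{\cU}(\tilde E_*K,U(\tilde E_*X^{s-1})),\]
and therefore $\pi^s[K,X^\bullet]=\ext^s_{\cU}(\tilde E_*K,M)$. For $p>n+1$ the vanishing line now follows from Theorem \ref{main-line}.

For a general prime we use the finite complexes constructed by Hopkins and Ravenel for the smash product theorem \cite[Chapter 8]{RA2}. After dualizing and suspending, their result provides a finite $p$-local complex $W$ with nonzero torsion-free reduced homology, and an integer $d$, such that
\[\ext_\Gamma^{s,*}(\widetilde{BP}_*W,v_h^{-1}A_h)=0\quad\text{for }s>d\text{ and }0\le h\le n.\]
For $t\ge2n+1$, the even and odd parts of $\widetilde{BP}_*(S^t\wedge W)$ have the form $\Sigma^nP$ with $P\in\cZ_0$ finitely generated and free. Theorem \ref{induction} with $i=j=k=0$ gives
\begin{equation}\label{W-line}
\pi^s[S^t\wedge W,X^\bullet]=0\quad\text{for }s>d+2n\text{ and }t\ge2n+1.
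\end{equation}

Choose $r$ and $L$ for $W$ as in Lemma \ref{generic}, and put $c=L+r+\dim W+2$. Let $t>s>N$, where $N=3c+d+2n+2$. Define a cosimplicial spectrum
\[Y^\bullet=\tau_{\le t+c}\,\Sigma^\infty\tau_{\ge t-c}X^\bullet.\]
By Freudenthal's theorem, the maps $X^\bullet\leftarrow\tau_{\ge t-c}X^\bullet\to\Omega^\infty Y^\bullet$ are isomorphisms on homotopy groups in degrees $t-c$ through $t+c$. So \eqref{W-line} gives the hypothesis of Lemma \ref{generic}, and $E_{r+1}^{s,t}(Y^\bullet)=0$. By the five lemma, the two groups in \eqref{page} are unchanged by a map which is an isomorphism on homotopy in degrees $t-r-1$ through $t+r$. Hence $E_{r+1}^{s,t}(X)=0$.

It follows that only finitely many differentials leave any position with $t-s\ge2$. The $\lim^1$ terms in \cite[IX.5.4]{BK} therefore vanish, and the spectral sequence converges completely in these degrees. The filtration is finite because $E_\infty^{s,t}=0$ for $t>s>N$.
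\end{proof}

\end{document}
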